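\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\bRic}{\overline{\operatorname{Ric}}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\tO}{\widetilde O}
\newcommand{\rr}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\n}{\mathbf n}

\begin{document}

\title{The optimal eigenvalue estimate for embedded $f$-minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete manifold with Bakry-\'Emery Ricci curvature at least $k>0$. We prove that every properly embedded $f$-minimal hypersurface in $M$ has finite weighted volume and satisfies $\lambda_1(\Delta_f)\ge k/2$. We then show that $k/2$ is optimal, even for closed hypersurfaces in closed manifolds, in every ambient dimension at least $10$. Consequently $1/2$ is also the best dimension-free constant in the Choi-Wang estimate for minimal hypersurfaces.
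\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a smooth function on a Riemannian manifold $(M^{n+1},\bar g)$. A hypersurface $\Sigma$ with unit normal $\nu$ is $f$-minimal if $H=\langle\bn f,\nu\rangle$. Minimal hypersurfaces correspond to constant $f$, and self-shrinkers in $\rr^{n+1}$ to $f=|x|^2/4$. This paper determines the best lower bound for the first eigenvalue of $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$ on an embedded $\Sigma$ that follows from the condition $\bRic_f:=\bRic+\bn^2f\ge k>0$.

For constant $f$ and closed $\Sigma$, the bound $\lambda_1\ge k/2$ is due to Choi-Wang \cite{CW}; see also Choi-Schoen \cite{CS}. Ma-Du \cite{MD} and Li-Wei \cite{LW} obtained it for arbitrary $f$ on compact $M$. Ding-Xin \cite{DX} treated closed self-shrinkers. Cheng-Mejia-Zhou \cite{CMZ1} proved it for noncompact $M$, provided that $\Sigma$ is closed and lies in a bounded domain with convex boundary. Noncompact hypersurfaces were treated by Brendle-Tsiamis \cite{BT} in Gaussian space, and by Conrado-Zhou \cite{CZ} in shrinking Ricci solitons under a condition on the Hessian of $f$. Our first result removes all of these extra assumptions.

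\begin{theorem}\label{lower}
Let $(M,\bar g,e^{-f}dv)$ be a complete connected smooth metric measure space with $\bRic_f\ge k>0$. Let $\Sigma$ be a properly embedded $f$-minimal hypersurface without boundary. Then $\Sigma$ is connected, has finite weighted volume, and
\[\lambda_1(\Delta_f)\ge k/2 .\]
\end{theorem}

It is natural to suspect that the factor $1/2$ is an artifact of the proof. In the round sphere Yau's conjecture predicts $\lambda_1=k$, and improvements of $k/2$ depending on the second fundamental form are known there \cite{DSS,Zhao}. In the other direction, Zhu \cite{Zhu} and Li-Zhao \cite{LZ} perturbed the hemisphere, keeping its boundary minimal and convex respectively, so that the first eigenvalue of the boundary falls slightly below $k$. Our main result is that the factor $1/2$ cannot be improved.

\begin{theorem}\label{sharp}
Let $n\ge9$, $k>0$ and $\epsilon>0$. There are a closed smooth metric measure space $(M^{n+1},\bar g,e^{-f}dv)$ with $\bRic_f>k$ and a closed embedded $f$-minimal hypersurface in $M$ with
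\[\lambda_1(\Delta_f)<k/2+\epsilon .\]
\end{theorem}

Products with a Gaussian line give noncompact examples. The weight can also be traded for extra dimensions.

\begin{cor}\label{unweighted}
For all $k,\epsilon>0$ there is a closed Riemannian manifold with $\bRic>k$ containing a closed embedded minimal hypersurface with $\lambda_1(\Delta)<k/2+\epsilon$.
\end{cor}

Theorem \ref{lower} also removes the convex exhaustion assumed in the compactness theorem of \cite{CMZ1}.

\begin{cor}\label{compact}
Let $(M^3,\bar g,e^{-f}dv)$ be complete with $\bRic_f\ge k>0$. The closed embedded $f$-minimal surfaces in $M$ with given upper bounds on genus and diameter form a compact set in the smooth topology.
\end{cor}

\begin{remark}
We do not determine the best constant when $n<9$, and the dimension in Corollary \ref{unweighted} depends on $\epsilon$. Our examples are not round spheres, so they do not decide Yau's conjecture.
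\end{remark}

We first build the example as a singular hypersurface with multiplicities, in a long tube with axial coordinate $x$. Most of its area lies in sheets across the tube, on which functions of $x$ have almost no energy. These sheets pull on a pleated hypersurface running along the tube. The weight pushes the sheets towards the ends, and we balance this force by deforming the metric near the folds of the pleats. The deformation uses up Ricci curvature, and the least possible cost (Lemma \ref{airy}) leads exactly to $k/2$. Afterwards we remove the singularities by adding dimensions.

Several tools are borrowed. The proof of Theorem \ref{lower} applies Reilly's formula, as in \cite{CW}, to a resolvent version of the penalized problem of \cite{BT}. Resolving singularities by Scherk-type towers follows Kapouleas \cite{Kap}. Varying the metric of a cross-section while fixing its measure is a device used in \cite{CN}.

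Sections \ref{notation} and \ref{facts} contain notation and preliminary facts. Theorem \ref{lower} is proved in Section \ref{sec-lower}. Section \ref{smoothing} passes from singular to smooth examples, and Section \ref{example} constructs the singular one. The remaining statements are deduced in Section \ref{end}. Two lemmas on model surfaces are proved in the Appendix.

\section{Definitions and notation}\label{notation}

We often specify a weighted manifold by its metric and its measure $\m=e^{-f}dv$. Integrals over weighted manifolds and their hypersurfaces are taken with the weighted measures. Ambient quantities carry a bar. The weighted mean curvature is
\[H_f=H-\langle\bn f,\nu\rangle=\dv_\m\nu,\]
for any unit extension of $\nu$. If $\Sigma$ is $f$-minimal, the normal graph of $u$ has $H_f=-\J u$ to first order, where $\J=\Delta_f+|A|^2+\bRic_f(\nu,\nu)$. If $\Sigma$ has finite weighted volume, then
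\begin{equation}\label{rayleigh}
\lambda_1(\Delta_f)=\inf_\varphi\frac{\int_\Sigma|\nabla\varphi|^2}{\min_{a\in\rr}\int_\Sigma(\varphi-a)^2},
\end{equation}
where $\varphi\in H^1(\Sigma)$ is nonconstant. We do not assume that the infimum is attained.

\begin{definition}
Let $M$ be compact, possibly with boundary and corners. A \emph{complex} $\C$ in $M$ is a finite family of compact connected embedded hypersurfaces, called \emph{faces}, each with a positive real multiplicity. Each boundary component of a face either lies in the smooth part of $\partial M$ or is an \emph{edge}. The edges are disjoint closed submanifolds of codimension two in the interior of $M$. Faces meet only along edges. Each edge bounds at least three faces, and these make \emph{constant} nonzero angles along it.

The complex is \emph{stationary} if its faces are $f$-minimal and orthogonal to $\partial M$, and if at each edge the multiplicities $\mu_i$ and unit conormals $\eta_i$ satisfy
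\begin{equation}\label{balance}
\textstyle\sum_i\mu_i\eta_i=0 .
\end{equation}
\end{definition}

We define $\lambda(\C)$ by \eqref{rayleigh}, integrating with multiplicities and using Lipschitz functions $\varphi$ on $M$. For a closed embedded hypersurface this is $\lambda_1(\Delta_f)$. It is upper semicontinuous under convergence as varifolds, and unchanged when all multiplicities are multiplied by a constant.

\section{Some facts on weighted manifolds and $f$-minimal hypersurfaces}\label{facts}

Replacing $(\bar g,f)$ by $(e^{2\omega}\bar g,f+n\omega)$ on $M^{n+1}$ preserves angles and weighted areas, hence stationary complexes. When $d\omega$ and $df$ are bounded, it changes $\bRic_f$ by
\begin{equation}\label{conformal}
\bn^2\omega-(\bar\Delta\omega)\bar g+O(|d\omega|).
\end{equation}

Next let $\bar g=e^{2w}dx^2+g_x$ and $\m=e^{w-\Theta}dx\,\m_0$, with $\m_0$ independent of $x$. The slices $\{x=\text{const}\}$ have unit normal $\n=e^{-w}\partial_x$, second fundamental form $K=\frac12e^{-w}\partial_xg_x$, and weighted mean curvature $\mathcal H=-e^{-w}\Theta_x$. The Riccati, Codazzi and Gauss equations give
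\begin{equation}\label{ricci}
\begin{aligned}
\bRic_f(\n,\n)&=-\n\mathcal H-|K|^2-\Delta_fw-|\nabla w|^2,\\
\bRic_f(\n,\cdot)|_{\rm slice}&=\dv_fK-d\mathcal H,\\
\bRic_f|_{\rm slice}&=\Ric_f-\nabla^2w-dw^2-\bn_\n K-\mathcal HK .
\end{aligned}
\end{equation}

Suppose $\omega$ vanishes on a hypersurface. Adding $\omega$ to $f$ changes $H_f$ by $-\omega_\nu$. Replacing $g_x$ by $e^{2\omega}g_x$ with $\m$ fixed multiplies weighted area elements by $(\langle\nu,\n\rangle^2+e^{-2\omega}(1-\langle\nu,\n\rangle^2))^{1/2}$. It therefore changes $H_f$ by
\begin{equation}\label{moser}
-(1-\langle\nu,\n\rangle^2)\,\omega_\nu .
\end{equation}

The following lemma turns approximate solutions into exact ones.

\begin{lemma}\label{repair}
Let $S$ be a face of a complex.

{\rm(a)} Suppose $H_f=O(\epsilon)$ near a component of $\partial S$, and prescribe a new boundary and conormal within $O(\epsilon)$ of the given ones. After a change of size $O(\epsilon)$ near that component, $S$ has the prescribed data and $H_f$ vanishes there to infinite order.

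{\rm(b)} Suppose $e\in C^\infty(S)$ vanishes to infinite order on $\partial S$. There is a smooth function $\omega$ vanishing on the complex, with $\omega_\nu=e$ on $S$, $d\omega=0$ on the other faces and on $\partial M$, and $\|\omega\|_{C^2}\le C\|e\|_{C^2}$.

The estimates are local, and uniform for complexes of uniformly bounded geometry. In {\rm(a)}, any fixed number of derivatives of the change is controlled by finitely many derivatives of the data.
\end{lemma}

\begin{proof}
(a) First move $S$ so that it has the prescribed data. The boundary is noncharacteristic for $H_f=0$. So this equation determines recursively the Taylor coefficients of order at least two of a normal graph over $S$, and each is $O(\epsilon)$. Multiply a long finite part of this series by a fixed cutoff. Borel's lemma realizes the rest by a function whose lower derivatives are as small as we like.

(b) Let $d$ be the signed distance to $S$. Let $r$ be a smooth function on $S$ comparable to $\min\{1,\operatorname{dist}(\cdot,\partial S)\}$, and extend $e$ and $r$ along normal lines. Take $\omega=e\,d\,\zeta(d/r)$, where $\zeta=1$ near $0$ and $\zeta$ has small support.
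\end{proof}

\begin{lemma}\label{cap}
For $q\ge2$ there is a rotationally symmetric weighted ball $(D^{q+1},g_D,f_D)$ with positive Bakry-\'Emery curvature which is a product cylinder near $\partial D$. The outward derivatives at $\partial D$ satisfy $f_D'=-2$ and $f_D''>0$. There is also a radial function $S\ge0$ with $\Delta_{f_D}S>0$ and with $S'=1$ near $\partial D$.
\end{lemma}

\begin{proof}
Take a concave warping function that is round near the center and constant near the boundary. Take a smooth radial $f_1$ with $f_1''>0$ outside the round part and $f_1'=-2$ at the boundary. Scale the metric by $r_0^2$ and put $f_D=r_0f_1$, so that its Hessian is $O(r_0^{-1})$. The Ricci curvature is nonnegative. It is at least $cr_0^{-2}$ except in the radial direction outside the round part, where $f_D''>0$. Hence small $r_0$ works. Define $S$ by prescribing its weighted flux through the spheres to be strictly increasing, and to equal their weighted area near $\partial D$.
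\end{proof}

We need two model surfaces. Let $\eta_1,\dots,\eta_{2l}$, $l\ge2$, be distinct unit vectors in $\rr^2$ with sum zero. In cyclic order they are the sides of a strictly convex polygon. The conjugate of the Jenkins-Serrin graph over this polygon is a piece $\mathcal T\subset\rr^2\times[0,1]$ of a \emph{saddle tower} \cite{Kar,MRT,PT}. It is an embedded minimal surface, orthogonal to both boundary planes. Its $2l$ ends converge exponentially to vertical half-strips in the directions $\eta_i$. Conformally it is a closed disc with $2l$ boundary points removed. Its Gauss map $N$ extends to the closed disc, and $N_3>0$ in the interior.

\begin{lemma}\label{tower}
If $e$ decays exponentially on $\mathcal T$, then $\J u=e$ has a solution with zero Neumann data, depending linearly and boundedly on $e$. On each end, $u$ is an affine function plus an exponentially decaying one.
\end{lemma}

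\begin{lemma}\label{tube}
Give $\rr^3=\{(x,y,t)\}$ the density $\sech t$. There is a small embedded $f$-minimal annulus between two planes $y=0$ and $y=d_0$ which meets both at a constant angle $\theta_0\in(0,\pi)$. Its two boundary curves project to the same curve $\Gamma_*$ in the $(x,t)$-plane, and it is symmetric under $x\mapsto-x$.

Perturb the metric, the weight and the two planes by $O(\epsilon)$. Then there is a number $\tau$ such that, after $\tau x$ is added to the height of the upper surface, an $f$-minimal annulus within $O(\epsilon)$ of the given one meets both surfaces at the angle $\theta_0$. If the perturbation is symmetric under $x\mapsto-x$ up to $O(\epsilon')$, then $\tau=O(\epsilon')$.
\end{lemma}

\section{Lower bound for $\lambda_1(\Delta_f)$}\label{sec-lower}

Let $M$ and $\Sigma$ be as in Theorem \ref{lower}. By \cite{Mo}, $M$ has finite weighted volume. Since $\Sigma$ is complete, $\Delta_f$ is essentially self-adjoint on it. Put $R=(1-\Delta_f)^{-1}$. Let $\mathcal D$ consist of the bounded functions in $H^1(M)$ whose trace on $\Sigma$ is smooth and lies in $H^1(\Sigma)$.

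\begin{lemma}\label{contraction}
For each $\varphi\in\mathcal D$ there is $u\in\mathcal D$ with $u|_\Sigma=R(\varphi|_\Sigma)$ and
\[\|\bn u\|_{L^2(M)}\le(1+k/2)^{-1}\|\bn\varphi\|_{L^2(M)}.\]
\end{lemma}

\begin{proof}
For $\alpha>0$ minimize
\[\int_\Sigma\big((u-\varphi)^2+|\nabla u|^2\big)+\alpha\int_M|\bn u|^2 .\]
Truncation at $\pm\sup|\varphi|$ does not increase this functional, so there is a minimizer with $|u|\le\sup|\varphi|$. It satisfies
\begin{equation}\label{EL}
\bar\Delta_fu=0\ \text{ on }M\setminus\Sigma,\qquad u-\Delta_fu+\alpha j=\varphi\ \text{ on }\Sigma .
\end{equation}
Here $j$ is the sum of the outward normal derivatives from the two local sides of $\Sigma$. Tangential difference quotients and the first equation show that $u$ is smooth up to $\Sigma$ from either side; compare \cite[Section 3]{BT}.

On each side, $H_f=0$ and $\bar\Delta_fu=0$ give
\[\bn^2u(\bn u,\nu)=\langle\nabla u_\nu,\nabla u\rangle-u_\nu\Delta_fu-A(\nabla u,\nabla u).\]
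The last term cancels when the two sides are added. For $\zeta\in C_c^\infty(M)$, the Bochner formula therefore yields
\begin{multline*}
\int_M\zeta^2\big(|\bn^2u|^2+k|\bn u|^2\big)+2\zeta\,\bn^2u(\bn u,\bn\zeta)\\
\le-2\int_\Sigma\zeta^2j\,\Delta_fu-2\int_\Sigma\zeta j\langle\nabla\zeta,\nabla u\rangle .
\end{multline*}
Substitute \eqref{EL}. The resulting term $-2\alpha\int\zeta^2j^2$ absorbs $j$ in the last integral. With Green's formula we obtain
\begin{multline*}
k\int_M\zeta^2|\bn u|^2\le2\int_M\big\langle\bn u,\bn(\zeta^2(\varphi-u))\big\rangle\\
+\int_M|\bn\zeta|^2|\bn u|^2+\frac1{2\alpha}\int_\Sigma|\nabla\zeta|^2|\nabla u|^2 .
\end{multline*}
Let $\zeta\uparrow1$ with $\sup|\bn\zeta|\to0$. Then $(k+2)\int|\bn u|^2\le2\int\langle\bn u,\bn\varphi\rangle$, which gives the stated bound. As $\alpha\to0$, the minimizers stay bounded in $L^\infty$, $H^1(M)$ and $H^1(\Sigma)$. A weak limit is the required function.
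\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\psi\in C_c^\infty(\Sigma)$ have integral zero. The Poincar\'e and trace inequalities on a compact connected domain of $M$ give $|\int_\Sigma\psi u|\le C_\psi\|\bn u\|_{L^2(M)}$. By Lemma \ref{contraction},
\begin{equation}\label{decay}
\Big|\int_\Sigma\psi\,R^i\varphi\Big|\le C_\psi(1+k/2)^{-i}\|\bn\varphi\|_{L^2(M)},\qquad\varphi\in C_c^\infty(M).
\end{equation}
Take for $\varphi$ an extension of $\psi$ and let $i\to\infty$. This shows that the spectral measure of $\psi$ for $-\Delta_f$ is supported in $[k/2,\infty)$.

Suppose a component $\Sigma_0$ has infinite weighted volume. Choose $\psi_0\in C_c^\infty(\Sigma_0)$ with integral one. The $L^2$ kernel of $\Delta_f$ on $\Sigma_0$ is trivial, so $R^i\psi_0\to0$. Since $R^i-R^{i-1}=\Delta_fR^i$, applying \eqref{decay} to $\Delta_f\psi_0$ gives
\[\Big|\int_\Sigma\psi_0\varphi\Big|\le\sum_{i\ge1}\Big|\int_\Sigma(\Delta_f\psi_0)R^i\varphi\Big|\le C\|\bn\varphi\|_{L^2(M)} .\]
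This fails for cutoffs $\varphi\uparrow1$ with $\sup|\bn\varphi|\to0$, because $M$ has finite weighted volume. So every component has finite weighted volume.

If there were two components, a function $\psi$ with integrals $1$ and $-1$ on them would have spectral mass at $0$. Thus $\Sigma$ is connected. Finally, the functions $\psi$ above are dense among the functions of integral zero in $H^1(\Sigma)$. Hence $\lambda_1(\Delta_f)\ge k/2$.
\end{proof}

\section{From complexes to embedded hypersurfaces}\label{smoothing}

In this section $\C$ is a stationary complex in a compact connected $M$ with $\bRic_f>k$, and $\lambda(\C)<\lambda_0$. Each proposition produces a new pair satisfying the same two inequalities.

\begin{prop}\label{closing}
Suppose $\partial M$ is convex, with convex corners, and let $q\ge2$. Then $M$ can be replaced by a closed manifold of dimension $\dim M+q$. Two-sided faces remain two-sided, and no edges are created.
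\end{prop}

\begin{proof}
A small change \eqref{conformal} makes $\partial M$ strictly convex. We round off the corners, which $\C$ avoids. Let $d_1$ be the distance to $\partial M$. By orthogonality, $\nu(d_1)=d_1a$ on $\C$ near $\partial M$, with $a$ smooth. Put $s=d_1(1-ad)$, where $d$ is the signed distance to $\C$ and the product $ad$ is cut off away from $\C$. Then $\bn s$ is tangent to $\C$. Its flow lines give a collar $\partial M\times[0,s_0]$, as thin as we like, in which
\[\bar g=N^2ds^2+g_s,\quad\m=\m_s\,ds,\quad\partial_sg_s<0,\quad\C=(\C\cap\partial M)\times[0,s_0].\]
Here $H_f=\dv_{\m_s}\nu$. So $\C$ stays stationary if we change $N$, or multiply $\m$ by a function of $s$.

Change $N$ on $s\le s_0/2$ so that $N=1$ on $s\le s_0/4$. Then multiply $\m$ by $e^{-\Theta(s)}$, where $\Theta$ is nonincreasing and vanishes for $s\ge s_0$. This adds $\Theta''ds^2+\Theta'\bn^2s$ to $\bRic_f$. Since the level sets of $s$ are strictly convex, $\bRic_f>k$ holds again provided that, for a large constant $C$,
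\begin{equation}\label{Theta}
\Theta''\ge C|\Theta'|,\qquad|\Theta'|\ge C\ \text{ for }s\le s_0/2 .
\end{equation}

Let $D$ and $S$ be as in Lemma \ref{cap}, and let $\rho$ be small. Remove $\{s<\rho S(\partial D)\}$ and take the product of the remainder with the sphere $(\partial D,\rho^2g_D)$. Attach $\partial M\times D$ with the metric $g_{\rho S}+\rho^2g_D$ and a constant multiple of the measure $\m_{\rho S}\,\m_D$. The pieces fit smoothly if $\Theta(\rho S)-f_D$ is constant near $\partial D$. This requires $\Theta'\asymp-\rho^{-1}$ and $\Theta''\asymp\rho^{-2}$ there, which is compatible with \eqref{Theta} for small $\rho$.

On the attached piece the Bakry-\'Emery tensor is at least $c\rho^{-2}$ along $D$. Along $\partial M$ it equals
\[-(2\rho)^{-1}(\Delta_{f_D}S)\,\partial_sg_s+O(1)\ge c\rho^{-1},\]
and its mixed components are $O(1)$. So it exceeds $k$ everywhere.

Extend $\C\times\partial D$ by $(\C\cap\partial M)\times D$, which is $f$-minimal because $\dv_{\m_s}\nu=0$. The collar and the attached piece carry a fraction $O(s_0)$ of the area. Extend a test function over them by its values on $s=s_0$. This gives $\lambda<\lambda_0$ when $s_0$ is small.
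\end{proof}

\begin{prop}\label{splitting}
Suppose $M$ is closed and the faces are two-sided. After changing $f$ and $\C$, we may assume that all multiplicities are one and that each edge bounds an even number of faces.
\end{prop}

\begin{proof}
The conormals at an edge span its normal plane. A small error in \eqref{balance} can therefore be removed by rotating them through small constant angles. By Lemma \ref{repair} we may thus assume that the multiplicities are rational, and hence that they are even integers. Fix $\epsilon_0>0$ with $\bRic_f>k+3\epsilon_0$.

Let $S$ be a face of multiplicity $\mu$. Take a maximal $r$-separated set among the points at distance at least $r$ from $\partial S$. Let $\mathcal Z$ be the union of $\partial S$ and the spheres of radius $r/3$ about these points. Each component of $S\setminus\mathcal Z$ has first Dirichlet eigenvalue at least $cr^{-2}$. For small $r$ its closure therefore carries a function $v_1>0$ with $\J v_1<0$.

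Near $\mathcal Z$, choose $v_0$ with $v_0=0$ and $|\nabla v_0|=1$ on $\mathcal Z$, negative exactly inside the spheres, such that $\J v_0$ vanishes to infinite order on $\mathcal Z$. Let $v$ be negative inside the spheres and positive outside, with $|v|$ a regularized minimum of $|v_0|$ and $\epsilon_1v_1$. We use a regularization that is concave, nondecreasing and homogeneous of degree one. For small $\epsilon_1$ we get
\[\J v+Vv=0,\qquad V\ge-\epsilon_0,\]
where $V$ is smooth and vanishes to infinite order on $\mathcal Z$. Let $V_0$ be $V$ cut off very near $\mathcal Z$.

Choose distinct numbers $c_1,\dots,c_\mu$ with sum zero. Replace $S$ by the normal graphs of $c_i\varsigma v$, with $\varsigma$ small. They meet only along $\mathcal Z$, at constant angles. Add $\varsigma^2V_0\,\mathcal K(d/\varsigma)$ to $f$, cut off at a fixed distance from $S$. Here $\mathcal K(s)=s^2/2$ on a large interval, $0\le\mathcal K''\le1$, and $\mathcal K''$ has compact support. The Hessian of this term is at least $-\epsilon_0-O(\varsigma)$. The graphs now satisfy
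\[H_f=c_i\varsigma(V-V_0)v+O(\varsigma^2).\]
Condition \eqref{balance} holds exactly on the spheres and up to $O(\varsigma^2)$ on the old edges.

Correct the conormals by Lemma \ref{repair}(a). Only jets on $\mathcal Z$ enter, so this is a change of size $O(\varsigma^2)$. Then remove $H_f$ as in Lemma \ref{repair}(b), with cutoff width comparable to $\varsigma|v|$. The change in $f$ has $C^2$ norm at most $C\|V-V_0\|_{C^2}+O(\varsigma)$, with $C$ independent of $V_0$. Choose first $V_0$ and then $\varsigma$ to make this less than $\epsilon_0$. The new complex tends to $\C$ as $\varsigma\to0$.
\end{proof}

\begin{prop}\label{desing}
Let $M$ and $\C$ be as in the conclusion of Proposition \ref{splitting}. For small $\tau$ there are a metric and a weight on $M\times[0,\tau]$, with totally geodesic boundary, for which $\C$ can be replaced by a smooth embedded hypersurface orthogonal to the boundary.
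\end{prop}

\begin{proof}
Start with the product metric and the weight $f+kt^2$, where $t\in[0,\tau]$. Near an edge $\Gamma$ use Fermi coordinates $\Gamma\times\rr^2$ in which the conormals $\eta_i$ are constant. Let $r$ be the distance to $\Gamma$. The $i$th face is the graph of a function $h_i=O(r^2)$ over $\Gamma\times\rr_+\eta_i$.

Let $\mathcal T$ be the tower determined by the $\eta_i$. Its ends have constant offsets $a_i$ from these rays. Near $\Gamma$, replace $\C\times[0,\tau]$ by $\Gamma\times\tau\mathcal T$. On the $i$th end add $h_i$, multiplied by a cutoff in $r/\tau$. Cut off $\tau a_i$ and the decaying terms at a fixed distance from $\Gamma$.

In the expansion of $H_f$ the term of order $\tau^{-1}$ vanishes, because $\mathcal T$ is minimal. The term of order one is a function $e_0$ on $\Gamma\times\mathcal T$. It decays exponentially on the ends, because the faces are $f$-minimal. Solve $\J u=e_0$ on each copy of $\mathcal T$ by Lemma \ref{tower}. Add the normal displacement $\tau^2u$, again cut off at a fixed distance. Its affine part has the form $\tau^2a+\tau br$, and so contributes $O(\tau)$ to $H_f$.

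The resulting hypersurface is embedded. By reflection symmetry it is orthogonal to the boundary. With $R=(r^2+\tau^2)^{1/2}$, it satisfies
\[|\nabla^iA|\le CR^{-1-i},\qquad|\nabla^iH_f|\le C\tau(1+\tau^{-i}e^{-cr/\tau})\le C\tau R^{-i}.\]
Adding $H_f\,d\,\zeta(d/R)$ to the weight, as in Lemma \ref{repair}(b), makes it $f$-minimal. This lowers $\bRic_f$ by at most $C\tau/R$.

Finally apply \eqref{conformal} with $\omega=-\epsilon R$, cut off at a fixed distance from the edges. The Hessian of $R$ is bounded below, and has two eigenvalues at least $\tau^2R^{-3}-C$. So $\bRic_f$ gains at least $\epsilon\tau^2R^{-3}-C\epsilon$ in every direction. Fix $\epsilon$ small and $C_1$ large. Where $R\ge C_1\tau$, the original strict inequality absorbs the losses. Where $R\le C_1\tau$, the gain tends to infinity as $\tau\to0$. The boundary stays totally geodesic since $\omega$ does not depend on $t$. After division by $\tau$, the integrals of a fixed test function converge to those on $\C$.
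\end{proof}

\section{A complex with small first eigenvalue}\label{example}

\begin{prop}\label{main}
For every $\epsilon>0$ there are $k>0$, a weighted manifold $[-X,X]\times[-Y,Y]\times S^3$ with $\bRic_f>k$ and totally geodesic, mutually orthogonal boundary faces, and a stationary complex $\C$ in it with two-sided faces such that $\lambda(\C)<(\frac12+\epsilon)k$.
\end{prop}

\subsection{The deformation near the folds}
Let $c:\rr/\mathbb Z\to(0,1]$ be smooth. In this section a bar over a function of $\theta\in\rr/\mathbb Z$ denotes its mean. In the Euclidean $(y,s)$-plane put
\[\Omega_\theta=\{c(\theta)e^s<\sin y\},\qquad\Gamma_\theta=\partial\Omega_\theta .\]

\begin{lemma}\label{airy}
One can choose $c$, constant near $\theta=0$, an arbitrarily large odd integer $m$, and a smooth family of symmetric tensors $B_\theta$ with the following properties. The $B_\theta$ are supported in a fixed compact subset of $\{|y|<(m-1)\pi\}$, they satisfy $\bar B=0$ and $\dv(e^{-s}B_\theta)=0$, and
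\[-\int_0^1\!\!\int_{\Gamma_\theta}B_\theta(\nu,\nu)e^{-s}\,dl\,d\theta=2m\bar c,\qquad\int\overline{|B|^2}\,e^{-s}\,dy\,ds=2m\bar c\Lambda,\]
with $\Lambda$ as close to $1$ as we wish.
\end{lemma}

\begin{proof}
First take $y$ modulo $2\pi$, and use the inner product of $L^2(e^sdy\,ds)$. For compactly supported $\Psi$ put $\mathcal L\Psi=\Psi_{yy}+\Psi_{ss}+\Psi_s$ and
\[B=-e^s(\Psi_{ss}\,dy^2-2\Psi_{ys}\,dy\,ds+\Psi_{yy}\,ds^2).\]
Then $\dv(e^{-s}B)=0$. The Bochner formula for the linear weight gives $\int|B|^2e^{-s}dy\,ds=\|\mathcal L\Psi\|^2$. The curve $\Gamma_\theta$ has curvature $\sin y=ce^s$. If $\mathbf t$ is its unit tangent and $\nu$ points out of $\Omega_\theta$, then
\[-\int_{\Gamma_\theta}B(\nu,\nu)e^{-s}dl=\int_{\Gamma_\theta}\nabla^2\Psi(\mathbf t,\mathbf t)\,dl=c\int_{\Gamma_\theta}\Psi_\nu e^sdl=\langle h_\theta,\mathcal L\Psi\rangle,\]
where $h_\theta=c(\theta)1_{\Omega_\theta}$. Since $\|h_\theta\|^2=2c(\theta)$,
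\[2\bar c\ge\int_0^1\|h_\theta-\bar h\|^2d\theta\ge2\bar c-2\big(\overline{\sqrt c}\big)^2 .\]
Let $c$ equal $1$ on a short interval and be very small outside a slightly longer one. Then the ratio of the two bounds is close to $1$.

The operator $\mathcal L$ is essentially self-adjoint. It has no $L^2$ kernel, since the measure is infinite. So $\mathcal L(C_c^\infty)$ is dense, and we can approximate $h_\theta-\bar h$ in mean square by $\mathcal L\Psi_\theta$, with $\Psi$ smooth, compactly supported and of mean zero in $\theta$. Both integrals in the statement, taken over one period in $y$, are then close to $2\bar c$ in ratio.

Lift $\Psi_\theta$ to the plane and cut it off near $|y|=(m-1)\pi$. Each integral is multiplied by $m$, up to an error independent of $m$. Take $m$ large and multiply $B$ by a constant close to $1$.
\end{proof}

Fix these data and a number $\vartheta\in(0,\pi/2)$. All constants below may depend on them.

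\subsection{The ambient space}
Let $\e\to0$, and put
\[\kappa=\e^{0.04},\quad L=\e^{-0.85},\quad Y=\e^{-1.03},\quad T=\log(C_0/\e),\]
with $C_0$ a large constant. Let $X$ be the multiple of $L$ nearest to $\e^{-1.9}$. On $[-X,X]$ define
\[\ell(x)=\e^{-0.035}+\e^{-0.14}\frac{\cosh(\e^{0.15}x)}{\cosh(\e^{0.15}X)},\qquad\delta=\e\ell^2,\qquad\gamma=\e^{-0.05}\delta^2 .\]
Here $\ell$ will be the spacing of the sheets, $\delta$ the size of the errors, and $\gamma$ a reserve of curvature. We have $|\ell'|\le\e^{0.01}$ and
\begin{gather*}
\e^{0.93}\le\delta\le C\e^{0.72},\qquad\e^{1.81}\le\gamma\le C\e^{1.39},\\
|\gamma'|\le C\e^{0.15}\gamma,\qquad\textstyle\int\gamma\,dx\le C\e^{-0.09}.
\end{gather*}
We write $A=\tO(A')$ if $A$ and its derivatives up to a large fixed order are pointwise bounded by $CT^CA'$.

\smallskip\noindent\emph{The cross-section.}
On the cylinder $[-T,T]\times\partial D^3$, with coordinate $t$, put
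\[\sigma=\e\cosh t,\qquad f_E=\log\cosh t+\kappa T^2\sigma .\]
We normalize the measure of the sphere $\partial D^3$ to one. At each end attach a unit cylinder, on which $f_E$ is continued as a strictly convex function, and then the ball $D^3$ of Lemma \ref{cap}. This gives a weighted $3$-sphere $(E,g_E,\m_E)$ of uniformly bounded geometry. Extend $t$ as the signed distance, and $\sigma$ as an even radial function comparable to $1$ on the added parts. Then
\[\Ric_{f_E}\ge C^{-1}\kappa T^2\sigma,\qquad\m_E(E)=\pi+\tO(\e),\qquad\e\le\sigma\le C.\]
The density is comparable to $e^{-|t|}$, so the weighted Laplacian $\Delta_E$ has a spectral gap independent of $\e$. All hypersurfaces below are rotationally invariant in $E$, and we suppress the $2$-sphere.

Let $\chi(y)=\chi_0(y/T)$. Here $\chi_0$ is smooth, even and positive, equals $1$ on $[-1,1]$, and equals $e^{-|y|}$ outside $[-2,2]$. Let $\sigma_E=O(\e T)$ be the mean of $\sigma$ on $E$. Define $u_0$ and $U(y)$ by
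\[-\Delta_Eu_0=\kappa(\sigma-\sigma_E),\qquad U''=\kappa\sigma_E\chi+\e^{2.1},\]
with $u_0=0$ at $t=0$ and $U(0)=U'(0)=0$. Integration in $t$ shows that $u_0$ and its derivatives are $O(\kappa T\sigma)$. Also $U'=\tO(\kappa\e)$ and $U=o(1)$ on $[-Y,Y]$. Put $u=\chi u_0$ and $h=e^u$. On $[-Y,Y]\times E$ take
\[g_0=h^2dy^2+g_E,\qquad\m_0=h^2e^{-U}dy\,\m_E .\]
The Bakry-\'Emery curvature in the unit $y$-direction is
\[-\Delta_Eu-2|\nabla^Eu|^2+h^{-2}\big(U''-u_{yy}-u_y(U'-u_y)\big)=\kappa\sigma\chi\big(1+O(T^{-1})\big)+\e^{2.1}.\]
Along $E$ it is at least $(C^{-1}T^2-CT)\kappa\sigma$, and the mixed components are $O(\kappa\sigma\chi)$. Hence
\begin{equation}\label{slack}
\Ric_f(g_0,\m_0)\ge\tfrac12(\kappa\sigma\chi+\e^{2.1}).
\end{equation}

\smallskip\noindent\emph{The dependence on $x$.}
Transplant $B_\theta$ to $t>0$ by $s=t+\log(\e/2)$, and to $t<0$ by the symmetry $\iota(y,t)=(-y,-t)$. For large $C_0$ its support lies in $|t|<T$. On this support $\sigma\asymp1$, and $\m_0$ has density $\e e^{-s}(1+\tO(\kappa))$. Define
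\[a=\frac{m\pi}{\Lambda\bar c\,\e Y},\qquad k=\frac{2a\vartheta^2}{X^2},\qquad P(x)=\frac{2a\vartheta}X\tan\frac{\vartheta x}X .\]
Then $P'=k+P^2/(2a)$, $k\asymp\e^{3.83}$ and $P=O(\e^{1.93})$. Let $\beta$ be $YP/(2m)$, cut off between $|x|=X-2X/T$ and $|x|=X-X/T$. Thus $\beta=O(\e^{0.9})$. Let $\Xi_\theta$ be the periodic solution of $\partial_\theta^2\Xi=|B_\theta|^2-\overline{|B|^2}$ with mean zero. Put
\begin{gather*}
g_x=g_0+2L\beta\int_0^{x/L}B_\theta\,d\theta,\qquad\psi=L^2\beta^2\,\Xi_{x/L},\\
Q=\beta^2\,\overline{|B|^2}+\gamma\sigma\chi .
\end{gather*}
Let $\Delta_0$ and $\langle\cdot\rangle$ be the weighted Laplacian and the mean for $dy^2+g_E$ with the measure $e^{-U}dy\,\m_E$. Define $F(x)$ and $w$ by
\[F''=k+\langle Q\rangle+\e^{2.03}\gamma,\qquad-\Delta_0w=Q-\langle Q\rangle,\]
with $F(0)=F'(0)=0$ and $w_y=0$ at $y=\pm Y$. We normalize $w$ so that its mean $w_0(x,y)$ over $E$ vanishes at $y=0$. The ambient space is
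\begin{equation}\label{ambient}
\bar g=e^{2w}dx^2+g_x,\qquad\m=e^{w-F-\psi}dx\,\m_0 .
\end{equation}
It is invariant under $\iota$, and its boundary faces are totally geodesic.

Where $\beta$ is not cut off, Lemma \ref{airy} gives
\[\big\langle\beta^2\overline{|B|^2}\big\rangle=(1+o(1))\frac{Y^2P^2}{4m^2}\cdot\frac{4m\bar c\Lambda\e}{2\pi Y}=(1+o(1))\frac{P^2}{2a}.\]
The terms with $\gamma$ contribute $\tO(\e^{1.94})$ to $F'$. Hence
\begin{equation}\label{Fprime}
F'=P+o(\e^{1.93}),\qquad F=o(1).
\end{equation}

We have $Q=\tO(\e^{-0.01}\gamma\sigma\chi)$. Integrating the equation for $w_0$ gives
\begin{equation}\label{w0}
\begin{gathered}
\partial_yw_0=\tO(\e^{0.99}\gamma),\qquad w_0=\tO(\e^{-0.04}\gamma),\qquad\partial_xw_0=\tO(\e^{0.11}\gamma),\\
\partial_y^2w_0=\tO(\e^{0.99}\gamma\chi+\e^{3.4}).
\end{gathered}
\end{equation}
Next, $\|\sigma\|_{L^2(E)}=O(\e^{1/2})$. The spectral gap of $E$ and an energy estimate with the weights $e^{-|y-y_0|/C}$ bound the $L^2$ norm of $w-w_0$ on unit slabs by $\tO(\e^{0.49}\gamma\chi)$. Local elliptic estimates then give
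\begin{equation}\label{w1}
w-w_0=\tO(\e^{-0.01}\gamma\sigma^{1/2}\chi).
\end{equation}
In particular $w=\tO(\delta\sigma)$ for bounded $y$.

\begin{lemma}\label{positive}
Let $\omega$ be supported in $|y|\le T$, with $\omega=\tO(\e^{0.7}\sigma)$ in $C^2$ and $\omega_x=\tO(\delta\sigma)$ in $C^1$. Let $\omega_1=\tO(\e^{0.1}\gamma\sigma\chi)$ in $C^2$. In \eqref{ambient} replace $g_x$ by $e^{2\omega}g_x$ and $\m$ by $e^{-\omega_1}\m$. Then $\bRic_f>k$ for small $\e$.
\end{lemma}

\begin{proof}
The Hessian of $\omega_1$ is smaller than the errors below, so we omit it. We use \eqref{ricci}, with
\[K=\beta B_{x/L}+\tO(\delta\sigma\chi),\qquad\mathcal H=-e^{-w}(F'+\psi_x).\]
On the support of $B$ we have $g_x-g_0=\tO(\e^{0.05})$, $\psi=\tO(\e^{0.1})$ and $\psi_x=\tO(\e^{0.95})$. Elsewhere these vanish. By \eqref{slack}, \eqref{w0} and \eqref{w1},
\[\bRic_f|_{\rm slice}-k\ge\tfrac14(\kappa\sigma\chi+\e^{2.1}).\]
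Since $\dv(e^{-s}B)=0$, we have $\dv_f(\beta B)=\tO(\e^{0.94})$. Therefore
\[\bRic_f(\n,\cdot)|_{\rm slice}=\tO(\delta\sigma\chi+\e^4).\]
Finally,
\begin{align*}
-\n\mathcal H&=F''+\beta^2\big(|B|^2-\overline{|B|^2}\big)+\tO(\e^{2.04}\gamma+\e^{0.02}\gamma\sigma\chi),\\
|K|^2&=\beta^2|B|^2+\tO(\e^{0.02}\gamma\sigma\chi),\\
-\Delta_fw-|\nabla w|^2&=Q-\langle Q\rangle+\tO(\e^{2.04}\gamma+\e^{0.03}\gamma\sigma\chi).
\end{align*}
The main errors in these three lines are $F'\partial_xw_0$, the cross term $\beta\delta$, and $(\Delta_f-\Delta_0)w$. In the last one the coefficients differ by $\tO(\kappa\sigma\chi)$. Combining the lines gives
\[\bRic_f(\n,\n)-k\ge\tfrac12\gamma(\sigma\chi+\e^{2.03}).\]
Since $\gamma\kappa=\e^{-0.01}\delta^2$, the product of the two diagonal bounds dominates the square of the mixed term.
\end{proof}

\subsection{The pleated face}
For the density $\sech t$ on the Euclidean $(y,t)$-plane, the curve
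\begin{equation}\label{pleat}
\sinh t=\big((\e c)^{-2}-1\big)^{1/2}\sin y
\end{equation}
is $f$-minimal, since $\sech t\,dy/dl=\e c$ along it. It consists of nearly straight arcs close to $y\in\pi\mathbb Z$, joined by folds. In the coordinates $(y,s)$, the folds in $t>0$ converge to $\Gamma_\theta$ when $c=c(\theta)$.

For each $x$, take the $f$-minimal curve of the slice that is tangent at the origin to \eqref{pleat} with $c=c(x/L)$. It is invariant under $\iota$. We describe the construction for $y>0$ and complete it by $\iota$.

For bounded $y$ and off the support of $B$, put $\varrho=h^2\m_E$ and $\mathcal W=(h^{-2}+|\nabla z|^2)^{1/2}$. A graph $y=z$ in a slice satisfies
\begin{equation}\label{graph}
-H_f=\dv_\varrho(\nabla z/\mathcal W)+U'(z)h^{-2}/\mathcal W .
\end{equation}
For a graph over a domain in $\rr\times E$ the same formula holds up to $\tO(\delta\sigma)$, the error coming from $w$ and $F$.

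Let $\Phi=h^2e^{-f_E}z_t/\mathcal W$ be the flux. Along the arcs, \eqref{graph} is a system for $(z,\Phi/\e)$ with right-hand sides $O(\sigma)$ and $\tO(\kappa\sech t)$. These have bounded integrals in $t$, and differ from those for \eqref{pleat} by $\tO(\kappa)$ in $L^1$. The folds have bounded length, and there too the equation is perturbed by $\tO(\kappa)$. By smooth dependence for ordinary differential equations, our curve stays within $\tO(\kappa)$ of \eqref{pleat} through $m$ folds. The $i$th $x$-derivative of the difference is $\tO(\kappa L^{-i})$, and the same holds for $\Phi/\e$.

Since $m$ is odd, the $m$th fold lies in $t>0$. Stop the curve after this fold at $t=t_1$, where $\sigma(t_1)=1/2$. Continue it over $\{t\le t_1\}\subset E$ by the radial solution $z_0$ of
\[\dv_\varrho(\nabla^Ez_0/\mathcal W)=-p(x),\qquad p=-\Phi(t_1)/I,\quad I=\varrho(\{t\le t_1\})=\pi+o(1),\]
with the same value and slope at $t_1$. Put $Z(x)=z_0(x,0)$. Then $z_0-Z=\tO(\sigma)$, and it depends on $x$ only through $p$. On $[0,t_1]$ the slope of $z_0$ differs from that of the original curve by $\tO(\e)$. Hence
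\begin{equation}\label{pZ}
p=\frac{\e c}\pi(1+\tO(\kappa)),\qquad p^{(i)}=\tO(\e L^{-i}),\qquad(Z-m\pi)^{(i)}=\tO(\kappa L^{-i}).
\end{equation}
In particular $Z'=\tO(\e^{0.89})$.

The next identity is the reason for introducing $B$.

\begin{lemma}\label{work}
Uniformly over intervals in $[-X,X]$, we have $\int p\,(Z'+YP)\,dx=o(1)$.
\end{lemma}

\begin{proof}
Let $\mathcal A(x)$ be the weighted length, for $(g_x,e^{-\psi}\m_0)$, of the curve from the origin to the stopping point. Then $\mathcal A=(m-\frac12)\pi+o(1)$. Since $\m_0$ is fixed, the first variation formula gives
\[\mathcal A'=-\int\big(\tfrac12\partial_xg_x(\nu,\nu)+\psi_x\big)+e^{-U}Ip\,\partial_xz_0(x,t_1).\]
By the symmetry $\iota$, the first term equals
\[-\e\beta\int_{\Gamma_\theta}B_\theta(\nu,\nu)e^{-s}dl+o(\e^{1.9}),\qquad\theta=x/L .\]
Integrate in $x$ and average over periods. By Lemma \ref{airy} and \eqref{pZ}, this term contributes
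\[\int2m\bar c\,\e\beta\,dx+o(1)=\pi\int pYP\,dx+o(1),\]
which is bounded. In the second term, $e^{-U}=1+\tO(\kappa\e)$ may be replaced by $1$. Also $p\,\partial_x(z_0(x,t_1)-Z)$ is the derivative of a function of $p$ of size $O(\e)$. So the second term contributes $I\int pZ'dx+o(1)$.
\end{proof}

The end of the pleated face is not yet close to being $f$-minimal, because of the term $p$. We supply this force by small tubes.

Let $\Gamma_*$ be the curve of Lemma \ref{tube}. Let $G$ be the continuous function on $\rr\times E$ that is weighted harmonic off $\Gamma_*$, whose normal derivative jumps by a constant $-j_0<0$ across $\Gamma_*$, and for which $G+|x|/2\to0$ at infinity. It is even in $x$, and $j_0\asymp1$. Separation of variables and the spectral gap give $|G+|x|/2|\le C(\cosh t)^{1/2}e^{-|x|/C}$. The maximum principle on $|x|\le T^2$ then gives $G+|x|/2=\tO(1)$ on each side of $\Gamma_*$. We cut off so that $G=-|x|/2$ for $|x|\ge\e^{-0.02}$. The resulting error is smaller than every power of $\e$.

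Choose $x_1<\dots<x_N$ equally spaced for the length element $dx/\ell$, with spacing tending to $1$ and with half a spacing left at each end of $[-X,X]$. Put
\[q=p-U'(Z)-Z''=p\,(1+\tO(\kappa)).\]
Let $\zeta_0$ solve $\zeta_0''=q$ away from the $x_j$, with $\zeta_0(x_j)=0$ and $\zeta_0'(\pm X)=0$. At $x_j$ its derivative drops by
\[J_j=(1+o(1))\,p\ell(x_j),\]
which is the integral of $q$ against the piecewise linear hat function at $x_j$. The mean of its two derivatives there is $o(J_j)$. Replace $z_0$ by $z_0+\zeta$, where
\[\zeta=\zeta_0+\sum_jJ_j\big(G+\tfrac12|x|\big)(x-x_j,\cdot).\]
Off the translates of $\Gamma_*$, the function $\zeta$ is smooth and has weighted Laplacian $q$, up to the cutoff error. Also $\zeta=\tO(\delta)$ and $\nabla\zeta=\tO(\e\ell)$.

Expand \eqref{graph} about $\nabla^Ez_0$. The increment of the gradient is $\tO(\e^{0.85})$, so the nonlinear terms are $\tO(\e^{1.7}\sigma+\e^{2.55})$. The linear coefficients differ from those of $\partial_x^2+\Delta_E$ by $\tO(\sigma)$, and do not mix $x$ with $E$. Hence
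\[-H_f=-p+Z''+q+U'(Z)+\tO(\delta\sigma)=\tO(\delta\sigma).\]
On $t_1-1\le t\le t_1$, interpolate between $z_0+\zeta$ and the original curve. They differ by $\tO(\delta)$ there and $\sigma\asymp1$, so the estimate persists.

On the rest of the pleated face each slice is exactly $f$-minimal. There $H_f$ is $\tO(\delta\sigma)$ plus a term $\tO(L^{-2})$ whose $x$-derivative is $\tO(L^{-3})$. This term vanishes near $x=\pm X$, where the slices do not move. Since $\sigma\ge\e$, the whole face satisfies
\begin{equation}\label{errors}
H_f=\tO(\e^{0.7}\sigma),\qquad\partial_xH_f=\tO(\delta\sigma).
\end{equation}
We give it multiplicity one.

\subsection{The sheets}
In the half-strip $y\ge0$, with metric $e^{2w_0}dx^2+dy^2$ and weight $F+U$, consider the $f$-minimal curves $x=\xi(y)$ orthogonal to $y=Y$. Their angle $\phi$ with $\partial_y$ satisfies
\[\frac d{dl}\big(e^{w_0-F-U}\sin\phi\big)=e^{-F-U}\big(\partial_xw_0\sin^2\phi-F'\big).\]
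By \eqref{Fprime} and \eqref{w0},
\begin{equation}\label{tilt}
\phi=(Y-y)P+o(\e^{0.9}).
\end{equation}
Thus $x$ varies by $O(\e^{-0.13})$ along each curve, which is much less than $\ell(\pm X)$. The $x$-derivative of the right-hand side is $O(\e^3)=o(Y^{-2})$. So the derivative of $\xi(y)$ with respect to $\xi(Y)$ is $1+o(1)$, and the curves form a foliation.

A \emph{sheet} is the product of such a curve with $E$. Put $\mathcal N=(1+e^{2w}h^{-2}\xi'^2)^{1/2}$. For $y\ge m\pi$, the weighted mean curvature of a sheet is given by
\[e^{w-F-U}h^2H_f=\partial_x\big(e^{-F-U}h^2/\mathcal N\big)-\partial_y\big(e^{2w-F-U}\xi'/\mathcal N\big).\]
The right-hand side vanishes if $h=1$ and $w=w_0$. The error terms therefore have the sizes of $F'u$, $\xi'^3u$ and $\e^{0.9}(w-w_0)$, or smaller. By \eqref{w1},
\begin{equation}\label{sheeterror}
H_f=\tO(\e^{0.1}\gamma\sigma\chi).
\end{equation}

\subsection{Joining the sheets to the pleated face}
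Just above the end of the pleated face we place a chain of faces $W_0,\dots,W_{N+1}$, with multiplicities $\mu_0=1,\mu_1,\dots,\mu_{N+1}$. For $1\le j\le N$ a tube joins $W_j$ to the pleated face, and a sheet is attached along each edge $W_{j-1}\cap W_j$. We proceed from left to right, assuming that the multiplicities found so far lie in $[\frac12,2]$.

Let $\alpha_j=Z'(x_j)+o(J_j)$ be the mean slope of $Z+\zeta_0$ at $x_j$, and put $x_j^*=x_j-d_0\alpha_j$. Let $W_j$ be the graph of
\[v_j(x)-\frac{J_j}{\mu_{j-1}}G(x-x_j^*,\cdot),\]
where
\[v_j''+U'(v_j)=0,\qquad v_j(x_j^*)=Z(x_j)+d_0,\qquad v_j'(x_j^*)=\alpha_j+\tau_j .\]
The number $\tau_j=\tO(\e)$ is chosen next. By \eqref{graph}, $H_f=\tO(\delta\sigma)$ on $W_j$.

\smallskip\noindent\emph{The tubes.}
Extend $G$ smoothly and evenly from the outside of $\Gamma_*$ across $\Gamma_*$. Center the $(x,y)$-plane at $(x_j,Z(x_j))$ and rotate it through $\arctan\alpha_j$. In a bounded region, the outer parts of the two faces become
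\[y=J_jG+\tO(\e),\qquad y=d_0+\tau_jx-J_jG/\mu_{j-1}+\tO(\e).\]
The metric and weight there are within $\tO(\e)$ of those in Lemma \ref{tube}, up to a constant factor in the measure. Since $G$ is even, that lemma gives $\tau_j=\tO(\e)$ and an exactly $f$-minimal tube meeting both outer parts at the angle $\theta_0$. Its boundary lies within $\tO(J_j)$ of the creases. The bound $H_f=\tO(\delta\sigma)$ persists on the extensions used, since the Laplacian of the extended $G$ vanishes to infinite order on $\Gamma_*$.

Give the tube multiplicity $j_0J_j/\sin\theta_0$, and regard the discs inside its two boundary curves as separate faces. Condition \eqref{balance} prescribes for each disc a constant positive multiplicity and a constant angle with the outer face. The prescribed bending angles are $j_0J_j+O(J_j^2)$ and $j_0J_j/\mu_j+O(J_j^2)$. We shall see that $\mu_j-\mu_{j-1}=O(J_j)$. Hence the graphs already defined inside the creases have the required boundaries and conormals up to $\tO(J_j^2)=\tO(\delta\sigma)$.

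\smallskip\noindent\emph{The edges at the sheets.}
Away from the tube, $W_j$ is the graph of $v_j+J_j|x-x_j^*|/(2\mu_{j-1})$. For $2\le j\le N$, the graphs $W_{j-1}$ and $W_j$ therefore cross along a copy of $E$, within $o(\ell)$ of the midpoint of $[x_{j-1},x_j]$. We end both faces there. Let $W_0$ be the graph of the solution of $v''+U'(v)=0$ with $v'(-X)=0$ that meets $W_1$ over the midpoint of $[-X,x_1]$. Define $W_{N+1}$ in the same way at the other end. At each of these edges attach the sheet running from it to $y=Y$. The sheets are disjoint and avoid $x=\pm X$.

Let $\alpha_j^-$ and $\alpha_j^+$ be the inclinations of $W_j$ at its left and right ends. Let $\phi_j$ be the angle of the sheet at its left end. We measure all three at $t=0$. Along $E$ they vary by $\tO((\e^{0.89}+\e\ell)\kappa\sigma)=\tO(\delta\sigma)$. So turning the conormals of the faces $W_j$ by $\tO(\delta\sigma)$ makes the angles at these edges constant.

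Condition \eqref{balance} now determines $\mu_j$ and the multiplicity $\mu_j'$ of the sheet:
\begin{align*}
\mu_j\cos\alpha_j^--\mu_{j-1}\cos\alpha_{j-1}^+&=-\mu_j'\sin\phi_j,\\
\mu_j\sin\alpha_j^--\mu_{j-1}\sin\alpha_{j-1}^+&=-\mu_j'\cos\phi_j .
\end{align*}
These give $\mu_j-\mu_{j-1}=O(J_j)$ and $\mu_j'=(1+o(1))J_j>0$. The first and last sheets have half the corresponding multiplicity. Moreover,
\[\alpha_j^+-\alpha_j^-=\frac{J_j}{\mu_j}(1+\tO(\kappa)),\qquad\frac{\alpha_j^++\alpha_j^-}2=Z'(x_j)+O(J_j).\]
Together with \eqref{tilt}, the first balancing equation becomes
\[\mu_j\cos\alpha_j^+-\mu_{j-1}\cos\alpha_{j-1}^+=-J_j\big((Z'+YP)(x_j)+o(\e^{0.9})\big)+O(J_j^2).\]
The two end edges contribute $o(1)$. Now $\sum J_j=O(\e^{-0.9})$ and $\sum J_j^2\le C\e^2\int\ell\,dx=o(1)$. Also $J_j$ is the integral of $q=p(1+\tO(\kappa))$ against a hat function, and $\kappa Z'=\tO(\e^{0.93})$. Summing and applying Lemma \ref{work}, we get
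\[\mu_j=1-\int_{-X}^{x_j}p\,(Z'+YP)\,dx+o(1)=1+o(1).\]
This closes the induction.

\subsection{Proof of Proposition \ref{main}}
The faces constructed above are two-sided and have uniformly bounded geometry. The angles at the edges are bounded below, and the faces are uniformly separated elsewhere. The tubes are exactly $f$-minimal.

Apply Lemma \ref{repair}(a) at every boundary component of the other faces, with the boundaries and conormals specified above. The changes are $\tO(\e^{0.1}\gamma\sigma\chi)$ on the sheets, whose boundary data we keep, and $\tO(\delta\sigma)$ elsewhere. So \eqref{errors} and \eqref{sheeterror} persist. The angles are now constant, \eqref{balance} holds, and the faces are orthogonal to the boundary.

On the pleated face, the discs and the faces $W_j$ we have $\langle\nu,\n\rangle=o(1)$. There we remove $H_f$ by \eqref{moser} and Lemma \ref{repair}(b). By \eqref{errors}, the function $\omega$ obtained satisfies the hypotheses of Lemma \ref{positive}. Indeed, the only part of $H_f$ larger than $\tO(\delta\sigma)$ lies away from the edges, on slices moving with speed $\tO(L^{-1})$. On the sheets we remove $H_f$ by adding a function $\omega_1$ to $f$, and \eqref{sheeterror} gives the required bound for $\omega_1$. The complex $\C$ is now stationary, and $\bRic_f>k$ by Lemma \ref{positive}. The boundary faces remain totally geodesic, since $d\omega=0$ on them.

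Take $\varphi=\sin(\pi x/2X)$. The pleated face has $2m+1$ layers, and there are two chains of faces $W_j$. Together with the discs and tubes, they have weighted area $(2m+3)\pi+o(1)$ per unit length in $x$. The sheets have weighted area $(2+o(1))\,\e\bar cY\asymp\e^{-0.03}$ per unit length, averaged over a period. On them $|\nabla x|^2=O(\e^{1.8})$, so their contribution to the energy is negligible. The mean of $\varphi$ is $o(1)$. Therefore
\[\lambda(\C)\le(1+o(1))\frac{(2m+3)\pi}{2\e\bar cY}\Big(\frac\pi{2X}\Big)^2=(1+o(1))\,\frac{2m+3}{2m}\,\Lambda\Big(\frac\pi{2\vartheta}\Big)^2\,\frac k2 .\]
Choose $\Lambda$ close to $1$, $m$ large, $\vartheta$ close to $\pi/2$, and then $\e$ small. \qed

\section{Sharpness and compactness}\label{end}

\begin{proof}[Proof of Theorem \ref{sharp}]
Start with the complex of Proposition \ref{main}, in dimension $5$. Proposition \ref{closing} with $q=2$ places it in a closed $7$-manifold. Propositions \ref{splitting} and \ref{desing} give a smooth embedded hypersurface in an $8$-manifold with totally geodesic boundary. Proposition \ref{closing} with $q=n-7$ then gives a closed embedded $f$-minimal hypersurface in a closed $(n+1)$-manifold. The ratio $\lambda_1/k$ is as close to $1/2$ as we wish, and scaling the metric gives any prescribed $k$.
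\end{proof}

\begin{proof}[Proof of Corollary \ref{unweighted}]
Take $M$ and $\Sigma$ from Theorem \ref{sharp}. As in \cite{Lo}, give $M\times S^q$ the metric $\bar g+\rho^2e^{-2f/q}g_{S^q}$. Its Ricci tensor is $\bRic_f-df^2/q$ along $M$ and $(q-1)\rho^{-2}e^{2f/q}+O(1)$ along the sphere, with no mixed terms. It exceeds $k$ for large $q$ and small $\rho$. The hypersurface $\Sigma\times S^q$ is minimal, and its Laplacian acts as $\Delta_f$ on functions from $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
We follow \cite{CMZ1}. By the connectedness in Theorem \ref{lower}, any two of the surfaces intersect. So all of them lie in a fixed ball. The universal cover of $M$ is finite \cite{Mo}. By Theorem \ref{lower}, the lift of each surface is connected and has $\lambda_1(\Delta_f)\ge k/2$. It is orientable, and its genus $g'$ is bounded.

In the metric $e^{-f}\bar g$, the first Laplace eigenvalue of the lift is at least $\frac k2e^{\inf_\Sigma f}$. The inequality $\lambda_1\cdot\text{Area}\le8\pi(1+g')$ of \cite{YY} then bounds the weighted area. By \cite{CMZ2}, complete embedded $f$-minimal surfaces in $M$ with bounded genus and weighted area form a compact set for smooth convergence on compact subsets, and each of them is proper. A limit of our surfaces lies in the closure of the same ball. It is therefore closed, and it satisfies the same bounds.
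\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{tower}]
By the Fredholm alternative on cylindrical ends, it suffices to show that an exponentially decaying Jacobi field $u$ with zero Neumann data vanishes. We use the conjugate Jacobi field, as Cos\'{\i}n-Ros \cite{CR} do for $r$-noids.

By reflection and conformal invariance, $u$ extends smoothly to the closed disc, and it vanishes at the punctures. Since $u$ and $N$ both solve the Jacobi equation, the form $N\,{*du}-u\,{*dN}$ is closed. Write it as $dV$. The functions $u,N_1,N_2$ have zero Neumann data, so we may take $V_1=V_2=0$ on the boundary.

We have $\langle\Delta V,N\rangle=0$ and $\langle dV,dN\rangle=0$. Hence $\langle V,N\rangle$ is a Jacobi field, and it vanishes on the boundary. Since $N_3$ is a positive such field, $\langle V,N\rangle$ is a multiple of $N_3$. After adding a constant to $V_3$ we have $\langle V,N\rangle=0$, and so $\langle V,dN\rangle=-{*du}$.

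Away from branch points, use $N$ as a chart on the unit sphere. Then $V$ is the gradient of $u$ rotated through a right angle, and the tangential part of $dV$ gives $\nabla^2u+ug=0$. Thus $u=\langle b,N\rangle$ for a constant vector $b$. The Neumann condition gives $b_3=0$. At the punctures $N$ takes two independent horizontal values, so $b=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tube}]
After dilation by $1/\rho$ the density is $\sech\rho t$. Consider annuli between the planes $y=\pm y_0$. Let $\mathcal E_\rho$ be the weighted area of the annulus, minus $\tanh y_0$ times the weighted area of the two discs it bounds. Critical points of $\mathcal E_\rho$ are $f$-minimal and have a fixed contact angle.

For $\rho=0$ the catenoid $r=\cosh y$ is critical, with $\mathcal E_0=2\pi y_0$. Let $\alpha$ be the angle about its axis. For a radial displacement $v$, the linearized problem is
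\[\cosh^2y\,(\sech^2y\;v_y)_y+v_{\alpha\alpha}+v=0,\qquad v_y(\pm y_0)=0 .\]
For small $y_0$ its only solutions are combinations of $\cos\alpha$ and $\sin\alpha$, which are the translations in $x$ and $t$.

Lyapunov-Schmidt reduction gives a function of the center $(x_0,t_0)$ of the annulus. It is independent of $x_0$ and even in $t_0$, and it equals
\[2\pi y_0-\rho^2(\pi y_0t_0^2+\text{const})+O(\rho^4).\]
So for small $\rho>0$ there is a symmetric critical annulus at $t_0=0$, whose linearized problem has only the $x$-translation in its kernel. Fix such a $\rho$, undo the dilation, and translate in $y$.

Adding $\tau x$ to the height of the upper plane changes the energy of the annulus centered at $x_0$, to first order, by $\tau x_0$ times its vertical flux. This flux is nonzero. Hence the derivative of the equations in $\tau$ spans the cokernel. With $x_0=0$ fixed, the implicit function theorem gives a unique nearby annulus and a unique $\tau$, depending smoothly on the data. By uniqueness $\tau=0$ for symmetric data, which proves the last assertion.
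\end{proof}

\end{document}
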